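\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\providecommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wS}{\omega_{\rm S}}
\begin{document}
\title{Exact continuum dynamics of a quantum harmonic oscillator in a bath of anyon pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the dynamics of a harmonic oscillator in a thermal bath of Grundberg-Hansson anyon pairs in the limit of a dense bath spectrum, at any coupling strength and for every statistical parameter $\mu>0$. The influence functional is obtained in closed form. Its spectral density is $J=(1+n/\mu)J_0$, where $n$ is the Bose function and $J_0$ is the zero-temperature density. Unlike the approximation found earlier from a smearing formula, it does not saturate at high temperature. We prove a trace-norm error bound for the interacting dynamics and use it to decide when $J$ describes the bath. For super-Ohmic $J_0$ the Gaussian description becomes exact, and the oscillator relaxes below an explicit critical temperature. For Ohmic $J_0$ it fails at every positive temperature: the Weyl function of the oscillator vanishes as a power of the frequency spacing, with a non-Gaussian amplitude. The mean displacement still has a limit, which we determine at all temperatures. It contains a runaway mode with an Arrhenius growth rate.
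\end{abstract}

\section{Introduction}
Relaxation and decoherence of a quantum system are governed by the force that its environment exerts on it \cite{Weiss}. For free bosons with a linear coupling this force is Gaussian, and the spectral density $J(\omega)$ fixes the reduced dynamics \cite{FV,CL}. Any other environment raises two questions: what is its spectral density, and does that function still determine the dynamics?

Anyons interpolate between bosons and fermions \cite{LM}. In one dimension a harmonically bound pair of them carries a representation of su(1,1), labelled by a statistical parameter $\mu$ \cite{GH}. Meyer, Pelster and Thorwart \cite{MPT} recently built a heat bath from such pairs. For $\mu>1/2$ they expanded the influence functional to second order in the coupling and evaluated it with a smearing formula. Their central result is an approximate spectral density $J=k(\beta\omega)J_0$, in which the factor $k$ is bounded and has the same value at zero and at infinite temperature. For an Ohmic bath they concluded that the oscillator relaxes in both limits and that anyonic effects are strongest in between.

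Several lines of earlier work bear on this problem. Many weakly coupled anharmonic modes are expected to act as a harmonic bath with a temperature-dependent spectral density. This is known for two-level systems \cite{CCO}, was formulated generally by Makri through a cumulant expansion \cite{Makri}, and was recently worked out for Morse oscillators \cite{Damezin}. Fantechi and Merkli derived such a bosonization for reservoirs of identical components \cite{FM}. Oscillator baths with quadratic coupling, which are close relatives of the anyon bath, have been treated perturbatively \cite{HPZ,ChoHu}. Fei and Sun applied an exact SU(1,1) trace formula to driven isolated systems \cite{FeiSun}. These results do not settle the present case. The anyon Hamiltonian is unbounded below, and its slowest modes need not be weakly coupled at positive temperature.

In this work we answer both questions for the anyon bath. The spectral density is $J=(1+n/\mu)J_0$, which corrects the result of Ref.\ \cite{MPT} and extends it to all $\mu>0$. It is what the general recipe of Ref.\ \cite{Makri} gives once the su(1,1) algebra is used. Our main contribution is to control the full interacting dynamics, by a bound that compares it with a solvable bath of bosons and classical signals. For $J_0\propto\omega^s$ the bound shows that the Gaussian description becomes exact if $s>1$. At $s=1$, the case studied in Ref.\ \cite{MPT}, that description fails, and we find the asymptotics that replace it. In both cases we obtain the mean displacement at all temperatures.

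Section \ref{sec:model} defines the model. Section \ref{sec:fluct} gives the influence functional, the comparison bound, the spectral density and the continuum limit. The relaxation dynamics follows in Sec.\ \ref{sec:relax}, and Sec.\ \ref{sec:concl} concludes. The two appendices prove the trace formula and the bound.

\section{The model}\label{sec:model}
We set $\hbar$, $k_{\rm B}$ and the oscillator mass to one and take $T=1/\beta>0$. An anyon pair has number states $|m\rangle$, $m=0,1,\dots$, on which the su(1,1) generators act as \cite{GH,Perelomov}
\begin{equation}
A|m\rangle=(m+\mu)|m\rangle,\qquad K^+|m\rangle=\kappa_m|m+1\rangle,\qquad
\kappa_m=\sqrt{(m+1)(m+2\mu)},
\end{equation}
with $K^-=(K^+)^\dagger$. Bosons correspond to $\mu=1/4$ and fermions to $\mu=3/4$. An oscillator coupled to $N$ pairs has the Hamiltonian
\begin{equation}\label{H}
H=\wS a^\dagger a+H_{\rm B}-\sum_{j=1}^Nc_j\bigl(L^\dagger K_j^-+LK_j^+\bigr),\qquad
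H_{\rm B}=\sum_{j=1}^N\omega_jA_j .
\end{equation}
Here $\omega_j>0$ is the level spacing of pair $j$, and $L\ne0$ is a real linear combination of $a$ and $a^\dagger$. The sign of $c_j$ is immaterial, so we take $c_j>0$. The choice $L=a$ gives the rotating-wave coupling in Eq.\ (4) of Ref.\ \cite{MPT}. The choice $L=q=(a+a^\dagger)/\sqrt{2\wS}$ gives the displacement coupling of its appendix.

This Hamiltonian is unbounded below. To see this, put the oscillator in a coherent state with $\langle L\rangle=\ell>\omega_j/2c_j$. Put pair $j$ in an su(1,1) coherent state with $\langle A_j\rangle=\mu\cosh r$ and $\langle K_j^\pm\rangle=\mu\sinh r$. The energy is a constant plus $\mu(\omega_j\cosh r-2c_j\ell\sinh r)$, which tends to $-\infty$ as $r\to\infty$. Hence the partition function is infinite, and we work in real time.

On finite combinations of number states $H$ is a real symmetric matrix, so it has self-adjoint extensions. All results below hold for each of them. The initial state is $\rho_{\rm S}\otimes e^{-\beta H_{\rm B}}/Z_{\rm B}$, with $\Tr[\rho_{\rm S}(a^\dagger a)^3]<\infty$, and $\rho(t)$ denotes the reduced state of the oscillator. Initially the occupation $m_j$ of pair $j$ is geometrically distributed with mean $n_j=n(\omega_j)$, where $n(\omega)=1/(e^{\beta\omega}-1)$.

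\section{Fluctuation characteristics of the anyon bath}\label{sec:fluct}
\subsection{Influence functional}
Let $\ell(\tau)$ and $\ell'(\tau)$ be prescribed continuous paths of $L$ on the forward and backward time branches. The influence functional $\mathcal F$ is a product over the pairs, so we first consider a single one. Unfold the two branches into the interval $0\le\tau\le2t$ by setting
\begin{equation}
\eta(\tau)=c\,\ell(\tau)e^{i\omega\tau},\qquad
\eta(2t-\tau)=-c\,\ell'(\tau)e^{i\omega\tau},\qquad 0\le\tau<t .
\end{equation}
Solve the linear equations
\begin{equation}\label{uv}
\dot u=i\bar\eta v,\qquad \dot v=-i\eta u,\qquad u(0)=1,\quad v(0)=0,
\end{equation}
and define $\theta(\tau)$, continuously from $\theta(0)=\beta\omega$, by
\begin{equation}\label{theta}
2\cosh(\theta/2)=e^{\beta\omega/2}u+e^{-\beta\omega/2}\bar u .
\end{equation}
We show in \ref{app:trace} that ${\rm Re}\,\theta>0$ and that, with $\theta_j$ taken at $\tau=2t$,
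\begin{equation}\label{F}
\mathcal F=\prod_{j=1}^N e^{-\mu(\theta_j-\beta\omega_j)}\,\frac{1-e^{-\beta\omega_j}}{1-e^{-\theta_j}} .
\end{equation}
This is the SU(1,1) trace formula (see Ref.\ \cite{FeiSun}) applied to the closed time contour. Since $\theta_j$ does not involve $\mu$, the influence action is an affine function of the statistical parameter to all orders in the coupling.

To second order, $u(2t)=1+u_2$ with $u_2=\int_0^{2t}d\tau_1\int_0^{\tau_1}d\tau_2\,\bar\eta(\tau_1)\eta(\tau_2)$. Equation (\ref{theta}) gives $\theta-\beta\omega=2(n+1)u_2+2n\bar u_2$. One pair therefore contributes $-\sigma_+^2u_2-\sigma_-^2\bar u_2+O(c^4)$ to $\ln\mathcal F$, where
\begin{equation}\label{sigma}
\sigma_+^2=\langle K^-K^+\rangle=2(\mu+n)(n+1),\qquad
\sigma_-^2=\langle K^+K^-\rangle=2(\mu+n)\,n .
\end{equation}
These values also follow directly from $\langle m\rangle=n$ and $\langle m^2\rangle=2n^2+n$. They are the correlations of a thermal boson, multiplied by $2(\mu+n)$.

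\subsection{Comparison formula}
Equation (\ref{F}) treats the paths as given. To control a quantum oscillator that responds to the bath, we compare the model with a solvable one. The force variance of pair $j$, the total variance and the response strength are
\begin{equation}
V_j=2c_j^2(\mu+n_j)(2n_j+1),\qquad V=\sum_jV_j,\qquad \Lambda=2\sum_jc_j^2(\mu+n_j).
\end{equation}
A pair with small $V_j$ is only slightly disturbed from its thermal state and should act as a boson. A pair with small $c_j$ but large $n_j$ can exert a large force, yet hardly changes its amplitude, and should act as a classical signal.

Accordingly, split the pairs into two sets $\cG$ and $\cC$. In the interaction picture of the bath, define the comparison model by
\begin{equation}\label{Ht}
\tilde H(t)=\wS a^\dagger a-L^\dagger X(t)-LX(t)^\dagger,\qquad
X(t)=\sum_jc_je^{-i\omega_jt}\tilde K_j^- ,
\end{equation}
where
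\begin{equation}
\tilde K_j^-=\sqrt{2(\mu+n_j)}\;b_j\quad(j\in\cG),\qquad
\tilde K_j^-=m_je^{-i\varphi_j}\quad(j\in\cC).
\end{equation}
The $b_j$ are thermal bosons of occupation $n_j$, the $m_j$ are geometric with mean $n_j$, and the phases $\varphi_j$ are uniform. All are independent. Let $\tilde\rho(t)$ be the reduced state of this model, averaged over $m_j$ and $\varphi_j$. \ref{app:proof} proves the following statement.

\medskip\noindent
\emph{For every self-adjoint extension of $H$, every splitting and all $0\le t\le t_0$,}
\begin{equation}\label{bound}
\|\rho(t)-\tilde\rho(t)\|_1\le C\,(1+V)^3\Bigl(\max_{j\in\cG}\sqrt{V_j}+\sum_{j\in\cC}c_j\Bigr).
\end{equation}
\emph{The constant $C$ depends only on $\mu$, $\wS$, $L$, $t_0$ and upper bounds for $\Lambda$ and $\Tr[\rho_{\rm S}(a^\dagger a)^3]$.}
\medskip

The total coupling need not be small. The bound grows only polynomially with $V$, so it remains useful when the force variance diverges.

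\subsection{Spectral density}
In the normalization of Ref.\ \cite{Weiss}, Eq.\ (\ref{sigma}) gives the spectral density $2\pi\sum_j(\mu+n_j)c_j^2\delta(\omega-\omega_j)$, that is,
\begin{equation}\label{J}
J(\omega)=\Bigl[1+\frac{n(\omega)}{\mu}\Bigr]J_0(\omega),\qquad
J_0(\omega)=2\pi\mu\sum_jc_j^2\,\delta(\omega-\omega_j).
\end{equation}
For $\mu=1/2$ the factor is $\coth(\beta\omega/2)$, the inverse of the factor known for two-level systems \cite{CCO}.

Reference \cite{MPT} writes the second-order kernel as $(2\mu)^2\sum c^2k\,G_\omega$, with $G_\omega$ the thermal boson propagator. In that normalization the exact factor is
\begin{equation}\label{k}
k=\frac{\mu+n(\omega)}{2\mu^2}.
\end{equation}
It depends on $\mu$, increases monotonically with $T$, and behaves as $T/(2\mu^2\omega)$ at high temperature. The smeared factor in Eq.\ (25) of Ref.\ \cite{MPT} has none of these properties. Both expressions are coefficients of $c^2$, so higher orders cannot account for the difference.

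From now on we take $L=q$ and
\begin{equation}\label{J0}
J_0(\omega)=\gamma\omega^se^{-\omega/\omega_c},\qquad
\wS^2=\omega_0^2+\frac2\pi\int_0^\infty\frac{J_0(\omega)}{\omega}\,d\omega ,
\end{equation}
where the second relation is the usual, temperature-independent counterterm. At low frequency $J\simeq(\gamma T/\mu)\,\omega^{s-1}$, so any positive temperature lowers the spectral exponent by one. The noise spectrum is
\begin{equation}\label{S}
S(\omega)=J(\omega)\coth\frac{\beta\omega}2=\frac{2\gamma T^2}{\mu}\,\omega^{s-2}\,[1+O(\omega)] .
\end{equation}
An Ohmic anyon bath thus produces $1/f$ noise. A logarithmic sensitivity to the lowest frequency is familiar for such noise \cite{Paladino}, and we now determine its effect in the present model.

\subsection{Continuum limit}
We realize $J_0$ on the grid $\omega_j=j\Delta$, with $2\pi\mu c_j^2=\Delta J_0(\omega_j)$ and $N=\lceil\Delta^{-2}\rceil$, and let $\Delta\to0$ with all other parameters fixed. Then $\Lambda$ stays bounded, and
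\begin{equation}
V_j=\frac{\Delta}{\pi}S(\omega_j)\le C\Delta^{s-1}j^{s-2}e^{-\omega_j/2\omega_c},\qquad
c_j\le C\Delta^{(1+s)/2}j^{s/2}.
\end{equation}
For $s>1$ the variance $V$ is bounded, and we leave $\cC$ empty. For $s\le1$ we take $\cC=\{j\le j_0\}$ with $j_0=\lfloor\Delta^{-1/2}\rfloor$. Both terms in the last bracket of Eq.\ (\ref{bound}) are then $O(\Delta^{s/4})$, while $V=O(\ln(1/\Delta))$ for $s=1$ and $V=O(\Delta^{s-1})$ for $s<1$. Hence $\|\rho-\tilde\rho\|_1=O(\delta)$, with
\begin{equation}\label{delta}
\delta=\begin{cases}\Delta^{\min(1,s-1)/2},&s>1,\\ \Delta^{1/4}\ln^3(1/\Delta),&s=1,\\ \Delta^{(13s-12)/4},&12/13<s<1.\end{cases}
\end{equation}

The comparison model obeys a linear Langevin equation \cite{FLO}, which follows from Eq.\ (\ref{eom}) below:
\begin{equation}\label{Langevin}
\ddot q_t+\wS^2q_t-\int_0^t\chi_\Delta(t-\tau)q_\tau\,d\tau=X(t)+X(t)^\dagger,\qquad
\chi_\Delta(t)=\frac{2\Delta}\pi\sum_{j\in\cG}J(\omega_j)\sin\omega_jt .
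\end{equation}
The function $J(\omega)\sin\omega t$ has bounded variation in $\omega$. Thus $\chi_\Delta$ differs from $\chi(t)=\frac2\pi\int_0^\infty J(\omega)\sin\omega t\,d\omega$ by $O(\Delta^{1/2})$ on $[0,t_0]$. Let $g$ solve the homogeneous equation with kernel $\chi$ and initial values $g(0)=0$, $\dot g(0)=1$. By Gronwall's inequality, $g$ and its first two derivatives differ by $O(\Delta^{1/2})$ from their counterparts for $\chi_\Delta$.

We describe the state by its Weyl function $W(\lambda_1,\lambda_2)=\Tr[\rho(t)e^{i(\lambda_1q+\lambda_2p)}]$, with initial value $W_0$. Put
\begin{equation}
h=\lambda_1g+\lambda_2\dot g,\qquad w(\omega)=\int_0^th(\tau)e^{-i\omega\tau}d\tau,\qquad
\alpha=\frac{\gamma T^2}{\pi\mu}\,w(0)^2 .
\end{equation}
With kernel $\chi$, the solution of Eq.\ (\ref{Langevin}) satisfies
\[
\lambda_1q_t+\lambda_2p_t=\dot h(t)q+h(t)p+\int_0^th(t-\tau)[X(\tau)+X(\tau)^\dagger]\,d\tau .
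\]
Using $\chi$ in place of $\chi_\Delta$ changes the Weyl function by $O(\Delta^{1/2}(1+V))$, which is $O(\delta)$.

Each $j\in\cG$ contributes a Gaussian factor. Each $j\in\cC$ contributes $\E\exp(2ic_jm_j|w(\omega_j)|\cos\varphi_j)$, where $\E$ is the average over $m_j$ and $\varphi_j$. We may write $m_j=\lfloor Y_jT/\omega_j\rfloor$ with $Y_j$ a standard exponential variable. Dropping the integer parts costs $O(\sum_{\cC}c_j)=O(\delta)$. Since $\E\,e^{iyY\cos\varphi}=(1+y^2)^{-1/2}$, we arrive at
\begin{equation}\label{W}
W=W_0\bigl(\dot h(t),h(t)\bigr)\prod_{j\in\cG}e^{-V_j|w(\omega_j)|^2/2}\prod_{j\in\cC}(1+y_j^2)^{-1/2}+O(\delta),
\qquad y_j=\frac{2c_jT}{\omega_j}|w(\omega_j)| .
\end{equation}
This holds for the interacting anyon model, uniformly for bounded $\lambda_1,\lambda_2$ and $t\le t_0$.

\emph{Super-Ohmic bath.} For $s>1$ the exponent is a Riemann sum with error $O(\Delta^{\min(1,s-1)})$, so
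\begin{equation}\label{Wsuper}
W=W_0\bigl(\dot h(t),h(t)\bigr)\exp\Bigl[-\frac1{2\pi}\int_0^\infty S(\omega)|w(\omega)|^2d\omega\Bigr]+O(\delta).
\end{equation}
The limit is the Caldeira-Leggett dynamics with the spectral density (\ref{J}). Pointwise convergence of Weyl functions to a limit that is continuous at the origin implies trace-norm convergence of the states \cite{CH,Davies}. The Gaussian description is therefore exact in the limit, at any $\gamma$ and $T$.

\emph{Ohmic bath.} For $s=1$ we have $y_j^2=2\alpha/j+O(\Delta)$. The product over $\cC$ is thus
\begin{equation}
\Bigl[\frac{j_0!\,\Gamma(1+2\alpha)}{\Gamma(j_0+1+2\alpha)}\Bigr]^{1/2}[1+O(\Delta^{1/2})]
=\sqrt{\Gamma(1+2\alpha)}\;j_0^{-\alpha}\,[1+O(\Delta^{1/2})].
\end{equation}
By Eq.\ (\ref{S}), $S|w|^2/2\pi-\alpha/\omega$ is smooth at the origin, so the constant
\begin{equation}
I=\lim_{\epsilon\to0}\Bigl[\frac1{2\pi}\int_\epsilon^\infty S(\omega)|w(\omega)|^2d\omega-\alpha\ln\frac{\omega_c}{\epsilon}\Bigr]
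\end{equation}
is finite. The product over $\cG$ equals $(j_0\Delta/\omega_c)^\alpha e^{-I}[1+O(\Delta^{1/2})]$. The auxiliary index $j_0$ cancels, leaving
\begin{equation}\label{Wohm}
W=W_0\bigl(\dot h(t),h(t)\bigr)\,\sqrt{\Gamma(1+2\alpha)}\,\Bigl(\frac{\Delta}{\omega_c}\Bigr)^{\alpha}e^{-I}+O\Bigl(\Delta^{1/4}\ln^3\frac1\Delta\Bigr).
\end{equation}

Equation (\ref{Wohm}) has two consequences. First, $w(0)=\lambda_1\int_0^tg+\lambda_2g(t)$. Whenever $g(t)\neq0$, we thus have $\alpha>0$ and $W\to0$ for almost all $(\lambda_1,\lambda_2)$. By Parseval's identity and dominated convergence, the population of every Fock state tends to zero. So the reduced state has no continuum limit at any $T>0$.

Second, the second cumulant does not give the leading asymptotics. A Gaussian bath on the same grid produces $e^{-\gamma_{\rm E}\alpha}$ in place of $\sqrt{\Gamma(1+2\alpha)}$, where $\gamma_{\rm E}$ is Euler's constant, because $\sum_{j\le j_0}1/j=\ln j_0+\gamma_{\rm E}+o(1)$. For $0<\alpha<1/4$, and where $W_0\neq0$, the ratio of the true Weyl function to the Gaussian one therefore tends to $e^{\gamma_{\rm E}\alpha}\sqrt{\Gamma(1+2\alpha)}>1$.

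\emph{Slightly sub-Ohmic bath.} For $12/13<s<1$, multiply $\lambda_1$ and $\lambda_2$ by $\Delta^{(1-s)/2}$. In Eq.\ (\ref{W}) the factor $W_0$ tends to one, and the Gaussian exponent is $O(j_0^{s-1})$. Moreover $y_j^2\to2\alpha j^{s-2}$, with the summable bound $Cj^{s-2}$. The rescaled oscillator therefore has the non-Gaussian limit law
\begin{equation}
\lim_{\Delta\to0}W\bigl(\Delta^{(1-s)/2}\lambda_1,\Delta^{(1-s)/2}\lambda_2\bigr)=\prod_{j=1}^\infty\bigl(1+2\alpha j^{s-2}\bigr)^{-1/2}.
\end{equation}
The Ohmic bath thus lies exactly at the threshold between Gaussian and non-Gaussian behavior.

\section{Relaxation dynamics}\label{sec:relax}
For all $s\ge1$ the mean displacement has a continuum limit. As the trace norm does not control unbounded observables, we define $\langle q\rangle_t$ as the limit of $\epsilon^{-1}\Tr[\rho(t)\sin\epsilon q]$, with $\epsilon=\sqrt\delta$ and $\Delta\to0$. Replacing $\rho$ by $\tilde\rho$ costs $O(\delta/\epsilon)$. Replacing $\epsilon^{-1}\sin\epsilon q$ by $q$ then costs at most $\epsilon\Tr(\tilde\rho q^2)=O(\epsilon(1+V))$. Both errors vanish, and the force in Eq.\ (\ref{Langevin}) has zero mean, so
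\begin{equation}\label{mean}
\langle q\rangle_t=\dot g(t)\langle q\rangle_0+g(t)\langle p\rangle_0 .
\end{equation}
The Laplace transform of $g$ is $1/D(z)$, where
\begin{equation}\label{D}
D(z)=z^2+\wS^2-\frac2\pi\int_0^\infty\frac{\omega J(\omega)}{\omega^2+z^2}\,d\omega .
\end{equation}
For real $z>0$ this function increases strictly to $+\infty$. It starts from $D(0^+)=\omega_0^2-\Theta$, with the thermal softening
\begin{equation}\label{Theta}
\Theta=\frac{2}{\pi\mu}\int_0^\infty\frac{n(\omega)J_0(\omega)}{\omega}\,d\omega=
\begin{cases}\dfrac{2\gamma}{\pi\mu}\,\Gamma(s)\,T^s\,\zeta\bigl(s,1+T/\omega_c\bigr),&s>1,\\[2mm] \infty,&s=1.\end{cases}
\end{equation}
Here $\zeta$ is the Hurwitz zeta function, obtained by expanding $n$ in a geometric series. Thus $D$ has one positive zero $z_*$ if $\Theta>\omega_0^2$, and none if $\Theta<\omega_0^2$. We exclude the case of equality.

As a function of $y=-z^2$, the inverse $1/D$ maps the upper half plane into itself and behaves as $-1/y$ at $i\infty$. By the Herglotz theorem \cite{Teschl}, $1/D=\int d\nu(y')/(y'+z^2)$ for a probability measure $\nu$. On the positive axis $D$ has continuous boundary values with imaginary part $-J\neq0$. There $\nu$ has the density $2\omega J/(\pi|D|^2)$ in the variable $\omega=\sqrt{y'}$. On the negative axis $\nu$ consists at most of an atom at $-z_*^2$, of weight $2z_*/D'(z_*)$. It has no atom at the origin, since $D(0^+)\ne0$. Inverting the Laplace transform gives, at every temperature,
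\begin{equation}\label{g}
g(t)=\frac2\pi\int_0^\infty\frac{J(\omega)\sin\omega t}{|D(0^+-i\omega)|^2}\,d\omega+\frac{2\sinh z_*t}{D'(z_*)} ,
\end{equation}
where the last term is absent if $\Theta<\omega_0^2$. Letting $z\to0$ in the Herglotz representation shows that $\int_{y'>0}d\nu/y'$ is finite. The integral in Eq.\ (\ref{g}) and its time derivative therefore converge absolutely, and they vanish for $t\to\infty$ by the Riemann-Lebesgue lemma.

For $s>1$, the softening $\Theta$ increases from $0$ to $\infty$ with temperature. Hence there is a unique critical temperature, defined by $\Theta(T_c)=\omega_0^2$. Below $T_c$ the displacement relaxes to zero, and above $T_c$ it grows exponentially for generic initial values. For a large cutoff,
\begin{equation}\label{Tc}
T_c\;\xrightarrow{\;\omega_c\to\infty\;}\;\Bigl[\frac{\pi\mu\,\omega_0^2}{2\gamma\,\Gamma(s)\zeta(s)}\Bigr]^{1/s}.
\end{equation}
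The pole of $\zeta$ sends $T_c$ to zero as $s\to1$.

In the Ohmic bath the runaway mode is present at every $T>0$, and no finite counterterm removes it. To find its rate, write
\begin{equation}\label{Dohm}
D(z)=\omega_0^2+z^2+\frac{2\gamma}{\pi}\int_0^\infty\frac{z^2e^{-\omega/\omega_c}}{\omega^2+z^2}\,d\omega
-\frac{2\gamma T}{\pi\mu}\int_0^\infty\frac{x^2}{x^2+(z/T)^2}\,\frac{e^{-xT/\omega_c}}{e^x-1}\,dx .
\end{equation}
The third term lies between $0$ and $\gamma z$. Dropping the cutoff in the last integral changes it by at most $\pi^2T/6\omega_c$. The function $1/(e^x-1)-x^{-1}\mathbf 1_{x<1}$ is bounded and integrable, with integral zero. For $z\le T$ the last integral is therefore $\ln(T/z)+O(z/T+T/\omega_c)$.

Now let $T\to0$ or $\gamma\to0$ with the other parameters fixed. Then $D(T)>0$, so $z_*<T$. The equation $D(z_*)=0$ gives $\ln(T/z_*)\ge\pi\mu\omega_0^2/2\gamma T-O(1)$. All terms containing a positive power of $z_*$ are thus exponentially small, and
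\begin{equation}\label{zstar}
z_*=T\exp\Bigl[-\frac{\pi\mu\,\omega_0^2}{2\gamma T}+O\Bigl(\frac{T}{\omega_c}\Bigr)+o(1)\Bigr].
\end{equation}

At weak coupling, ordinary damping is visible long before this instability. For any $s\ge1$, write $D(0^+-i\omega)=\omega_0^2-\omega^2+\gamma\Sigma(\omega)$, where $\Sigma$ is continuous and independent of $\gamma$. In the variable $(\omega-\omega_0)/\gamma$, the density of $\nu$ converges pointwise to a normalized Lorentzian as $\gamma\to0$. By Scheff\'e's lemma it also converges in $L^1$, and the weight of the atom tends to zero. Consequently
\begin{equation}\label{rate}
\dot g(t)=e^{-\Gamma_{\rm rel}t}\cos\omega_1t+o(1),\qquad
\Gamma_{\rm rel}=\frac{J_0(\omega_0)}{2\omega_0}\Bigl[1+\frac{n(\omega_0)}{\mu}\Bigr],
\end{equation}
with $\omega_1=\omega_0+\gamma\,{\rm Re}\,\Sigma(\omega_0)/2\omega_0$. This holds uniformly for $t\le1/z_*$, and for all $t$ if there is no runaway mode.

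These results differ from those of Ref.\ \cite{MPT} in three ways. The damping rate grows linearly at high temperature instead of saturating. The Ohmic dynamics cannot be reduced to two decaying poles, and the friction kernel built from $J(\omega)/\omega$ diverges. Finally, $\gamma$ is proportional to $\mu$ at fixed couplings $c_j$, so that $\Gamma_{\rm rel}\propto\mu+n(\omega_0)$. The relative effect of the statistics on the damping is therefore largest at low temperature.

\section{Conclusions}\label{sec:concl}
The bath of anyon pairs has the closed-form influence functional (\ref{F}) and the spectral density (\ref{J}) for every $\mu>0$. The bound (\ref{bound}) turns the latter into a statement about the interacting quantum dynamics. A super-Ohmic bath becomes exactly Gaussian in the continuum limit and damps the oscillator below a critical temperature. An Ohmic bath has no limiting reduced state at positive temperature, keeps a non-Gaussian amplitude, and makes the mean displacement unstable. These effects are weak in a cold bath, since the exponent $\alpha$ carries a factor $T^2$ and the growth rate $z_*$ is exponentially small.

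Our results concern factorized initial states and take $\Delta\to0$ before $t\to\infty$. The non-Gaussian amplitudes refer to an equidistant frequency grid. We do not claim that the error exponents in Eq.\ (\ref{delta}) are optimal, and the dynamics for $s\le12/13$ remains open. It would also be useful to study nonlinear couplings that bound the energy from below, for which a global Gibbs state can exist.

\appendix
\section{Trace formula for a driven anyon pair}\label{app:trace}
Represent $|m\rangle$ by the monomial $\sqrt{(2\mu)_m/m!}\,z^m$, where $(2\mu)_m$ is the Pochhammer symbol. Then $A=z\partial_z+\mu$, $K^-=\partial_z$ and $K^+=z^2\partial_z+2\mu z$, for every $\mu>0$. The influence functional of one pair is the thermal average of $U(2t)$, where $\dot U=i(\eta K^++\bar\eta K^-)U$ and $U(0)=1$.

By Eq.\ (\ref{uv}), both $Z=u+vz$ and $Z=\bar v+\bar uz$ satisfy $\dot Z=i(\eta z^2+\bar\eta)\partial_zZ-i\eta zZ$. It follows that
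\begin{equation}
(Uf)(z)=(u+vz)^{-2\mu}f(\phi(z)),\qquad \phi(z)=\frac{\bar v+\bar uz}{u+vz},
\end{equation}
with the branch of the power fixed by continuity in $\tau$. Since $|u|^2-|v|^2=1$, the prefactor is analytic on the closed unit disc, and $\phi$ maps the disc onto itself. With $x=\beta\omega$, Cauchy's formula for the diagonal matrix elements gives
\begin{equation}
\frac{\mathcal F}{1-e^{-x}}=\sum_{m\ge0}e^{-mx}\oint_{|z|=1}\frac{dz}{2\pi i}\,\frac{(u+vz)^{-2\mu}\phi(z)^m}{z^{m+1}}
=\oint_{|z|=1}\frac{dz}{2\pi i}\,\frac{(u+vz)^{-2\mu}}{z-e^{-x}\phi(z)} .
\end{equation}
By Rouch\'e's theorem the denominator has one simple zero $z_0$ in the disc. Define $\theta$ by $u+vz_0=e^{(\theta-x)/2}$. Then $e^{-x}\phi'(z_0)=e^{-\theta}$, which has modulus less than one by the Schwarz lemma. The residue is $e^{-\mu(\theta-x)}/(1-e^{-\theta})$, which gives Eq.\ (\ref{F}).

Finally, $(1,z_0)^{\rm T}$ is an eigenvector of the matrix with rows $(u,v)$ and $e^{-x}(\bar v,\bar u)$, with eigenvalue $u+vz_0$. The determinant is $e^{-x}$, so the other eigenvalue is $e^{-(\theta+x)/2}$. Taking the trace gives Eq.\ (\ref{theta}).

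\section{Proof of the comparison formula}\label{app:proof}
We map the solution of the comparison model into the anyon Hilbert space and show that it nearly solves the Schr\"odinger equation there. This strategy goes back to Hepp \cite{Hepp}. The map combines the purification of Araki and Woods \cite{AW}, a truncation to one excitation per mode as in the toy Fock space \cite{Attal}, and a number-phase representation in the manner of Villain \cite{Villain}.

We prove Eq.\ (\ref{bound}) for a pure state $\psi_{\rm S}$ with finitely many Fock components, with a constant proportional to $\|(1+a^\dagger a)^{3/2}\psi_{\rm S}\|$. The general case follows by truncation and convexity. Below, $L^\#$ stands for $L$ or $L^\dagger$, and $C$ may change from line to line. We use the elementary bounds
\begin{equation}\label{geo}
\E(1+m_j)^k\le k!\,(1+n_j)^k,\qquad 2\min(\mu,1)(1+n_j)^2\le\sigma_{j+}^2\le V_j/c_j^2 .
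\end{equation}

\subsection{Embedding}
For $j\in\cC$, fix the initial number state $|m_j\rangle$; we average over $m_j$ at the end. Realize the uniform phase by the constant wave function in $L^2(d\varphi_j/2\pi)$. Define $P_je^{ik\varphi_j}=|m_j+k\rangle$, with zero on the right if $m_j+k<0$.

For $j\in\cG$, purify the thermal state as $\Omega_j=\sum_m\sqrt{p_m}\,|m,m\rangle$, where $p_m\propto e^{-\beta\omega_jm}$ and the anyon operators act on the first factor. Purify the boson as well, by writing $\tilde K_j^-=\sigma_{j+}b_{j+}+\sigma_{j-}b_{j-}^\dagger$ and $\tilde K_j^+=(\tilde K_j^-)^\dagger$, with the two modes $b_{j\pm}$ in their vacuum $|0\rangle$. Define
\begin{equation}
P_j|0\rangle=\Omega_j,\qquad P_jb_{j\pm}^\dagger|0\rangle=e_j^\pm:=K_j^\pm\Omega_j/\sigma_{j\pm},
\end{equation}
and let $P_j$ vanish on states with two or more quanta. The vectors $\Omega_j$, $e_j^+$ and $e_j^-$ are orthonormal. Hence $P=\bigotimes_jP_j$ is a partial isometry that commutes with the oscillator operators.

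Let $\Psi(t)$ solve $i\dot\Psi=\tilde H(t)\Psi$, with initial vector $\Psi_0$ given by $\psi_{\rm S}$, the constant functions and the vacua. Then $P\Psi_0$ purifies the true initial state at the chosen $m_j$.

As $\tilde H$ is at most quadratic in the oscillator modes and smooth in the phases, $\Psi(t)$ is smooth in the phases and has finite number moments of all orders. The vector $\Phi(t)=e^{-iH_{\rm B}t}P\Psi(t)$ therefore has finite moments of all orders of $a^\dagger a+\sum_jA_j$. It lies in the domain of the closure of $H$, on which all self-adjoint extensions agree. Differentiating $e^{iHt}\Phi(t)$ gives
\begin{equation}\label{duhamel}
d:=\|e^{-iHt}P\Psi_0-\Phi(t)\|\le\int_0^t\Bigl\|\sum_jc_j\bigl(Le^{i\omega_j\tau}E_j^++L^\dagger e^{-i\omega_j\tau}E_j^-\bigr)P_{\hat\jmath}\,\Psi(\tau)\Bigr\|\,d\tau ,
\end{equation}
where $E_j^\pm=K_j^\pm P_j-P_j\tilde K_j^\pm$ and $P_{\hat\jmath}=\bigotimes_{l\ne j}P_l$.

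The true reduced state differs from that of $\Phi$ by at most $2d$ in trace norm. Since $P^\dagger P$ is a projection acting on the bath, the reduced state of $\Psi$ exceeds that of $\Phi$ by a positive operator of trace $1-\|\Phi\|^2\le2d$. Thus
\begin{equation}\label{fourd}
\|\rho(t)-\tilde\rho(t)\|_1\le4\,\E d .
\end{equation}

\subsection{Defects of the embedding}
Let $j\in\cC$. The operator $E_j^\pm$ maps $e^{ik\varphi_j}$ to a multiple of $|m_j+k\pm1\rangle$. Since $l\le\kappa_l\le l+\mu+1/2$, the coefficient has modulus at most $|k|+\mu+1$. This includes the boundary case $m_j+k=-1$, where $E_j^+$ has the coefficient $-m_j$ and $m_j=|k|-1$. With $k_j=-i\partial/\partial\varphi_j$ we obtain, for any vector $\psi$,
\begin{equation}\label{defC}
\|E_j^\pm\psi\|\le\|k_j\psi\|+(\mu+1)\|\psi\| .
\end{equation}

Let $j\in\cG$. By construction $E_j^\pm|0\rangle=0$ and $(E_j^\pm)^\dagger\Omega_j=0$. The vectors $e_j^+$ and $e_j^-$ have the weights $p_m\kappa_m^2/\sigma_{j+}^2$ on the states $|m+1,m\rangle$ and $|m,m+1\rangle$, respectively. For either of them, Eq.\ (\ref{geo}) gives
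\begin{equation}
\|K_j^\pm e\|^2\le\sigma_{j+}^{-2}\sum_mp_m\kappa_m^2\kappa_{m+1}^2\le C\sigma_{j+}^2 .
\end{equation}
Hence $\|K_j^\pm P_j\|\le C\sigma_{j+}$. The same bound holds for $P_j\tilde K_j^\pm$, which vanishes on states with more than two quanta. Therefore $c_j\|E_j^\pm\|\le C\sqrt{V_j}$.

Now decompose both Hilbert spaces into orthogonal sectors, labelled by the set $B\subset\cG$ of factors that are orthogonal to $|0\rangle$ or to $\Omega_j$, respectively. The operator $E_j^\pm P_{\hat\jmath}$ preserves the label $B$ and vanishes unless $j\in B$. Moreover, $|B|$ is at most the number $\mathcal N$ of bath quanta. Consequently
\begin{equation}\label{defG}
\Bigl\|\sum_{j\in\cG}c_je^{\pm i\omega_j\tau}E_j^\pm P_{\hat\jmath}\,\psi\Bigr\|\le C\max_{j\in\cG}\sqrt{V_j}\;\|\mathcal N\psi\| .
\end{equation}
Put $\cM=1+a^\dagger a+\mathcal N$. By Eqs.\ (\ref{defC}) and (\ref{defG}), the integrand of Eq.\ (\ref{duhamel}) is at most
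\begin{equation}\label{res}
C\max_{j\in\cG}\sqrt{V_j}\;\|\cM^{3/2}\Psi\|+C\sum_{j\in\cC}c_j\max_\#\bigl(\|k_jL^\#\Psi\|+\|L^\#\Psi\|\bigr).
\end{equation}

\subsection{Moments in the comparison model}
A subscript $t$ denotes the Heisenberg picture of $\tilde H$. The equations of motion are
\begin{equation}\label{eom}
\begin{split}
&\dot b_{j+,t}=ic_j\sigma_{j+}e^{i\omega_jt}L_t,\qquad \dot b_{j-,t}=ic_j\sigma_{j-}e^{-i\omega_jt}L_t^\dagger,\\
&\dot a_t=-i\wS a_t+i[a,L^\dagger]X_t+i[a,L]X_t^\dagger,\\
&X_t=X(t)+2i\sum_{j\in\cG}c_j^2(\mu+n_j)\int_0^te^{-i\omega_j(t-\tau)}L_\tau\,d\tau .
\end{split}
\end{equation}
The memory kernel is bounded by $\Lambda$. By Gronwall's inequality, $a_t$ is a linear combination of $a$, $a^\dagger$ and time integrals of $X$ and $X^\dagger$, with coefficients bounded by $C$ on $[0,t_0]$.

The bosonic part of $X(\tau)$ has a coefficient vector of Euclidean norm at most $\sqrt V$. Its classical part is $f(\tau)=\sum_{\cC}c_jm_je^{-i(\omega_j\tau+\varphi_j)}$. Set $R=1+\sqrt V+\int_0^{t_0}|f(\tau)|\,d\tau$. At fixed phases, the standard number estimates for creation and annihilation operators give
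\begin{equation}\label{Lt}
\|\cM^ra_t^\#\psi\|\le CR\,\|\cM^{r+1/2}\psi\|,\qquad 0\le r\le1 .
\end{equation}
Let $b_\iota$ run over all annihilation operators, including $a$. The first line of Eq.\ (\ref{eom}) and $\sum_jc_j^2(\sigma_{j+}^2+\sigma_{j-}^2)=V$ then imply
\begin{equation}
\Bigl(\sum_\iota\|\cM^rb_{\iota,t}\psi\|^2\Bigr)^{1/2}\le C(1+\sqrt V)R\,\|\cM^{r+1/2}\psi\| .
\end{equation}
Applying this with $r=0,\frac12,1$ bounds $\sum_{\iota_1,\iota_2,\iota_3}\|b_{\iota_1,t}b_{\iota_2,t}b_{\iota_3,t}\Psi_0\|^2$, which is the third factorial moment of $\cM-1$ in $\Psi(t)$. At fixed phases we thus have
\[
\|\cM^{3/2}\Psi(t)\|\le C(1+\sqrt V)^3R^3\|\cM^{3/2}\Psi_0\| .
\]
Khintchine's inequality for the independent phases, Minkowski's inequality and Eq.\ (\ref{geo}) give
\[
\E|f(\tau)|^6\le C\,\E\Bigl(\sum_{j\in\cC}c_j^2m_j^2\Bigr)^3\le CV^3 .
\]
Hence $\E R^6\le C(1+V)^3$. Integrating over the phases and averaging over the $m_j$, we find
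\begin{equation}\label{mom1}
\E\|\cM^{3/2}\Psi(t)\|\le C(1+V)^3\|\cM^{3/2}\Psi_0\| .
\end{equation}

It remains to treat $k_j$. We have $k_j\Psi_0=0$, and $\dot k_{j,t}=-(\partial\tilde H/\partial\varphi_j)_t$ is a combination of $L_t$ and $L_t^\dagger$ with coefficients of modulus $c_jm_j$. Using Eq.\ (\ref{Lt}) twice gives
\[
\|k_jL^\#\Psi(t)\|=\|L_t^\#k_{j,t}\Psi_0\|\le Cc_jm_j\|R^2\cM\Psi_0\| .
\]
The Cauchy-Schwarz inequality and Eq.\ (\ref{geo}) now yield
\begin{equation}\label{mom2}
\E\bigl(\|k_jL^\#\Psi(t)\|+\|L^\#\Psi(t)\|\bigr)\le C(1+V)^{3/2}\|\cM\Psi_0\| .
\end{equation}
Inserting Eqs.\ (\ref{mom1}) and (\ref{mom2}) into Eq.\ (\ref{res}), and the result into Eqs.\ (\ref{duhamel}) and (\ref{fourd}), proves Eq.\ (\ref{bound}).

\end{document}
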